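\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\sqf}{sqf}
\newcommand{\monic}{\mathrm{monic}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\title[Galois groups of reciprocal polynomials: a short proof]{Galois groups of reciprocal polynomials:\\a short proof of the\\Anderson--Bertelli--O'Dorney theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Bertelli, and O'Dorney showed that the proportion of degree $2n$ reciprocal polynomials of height at most $H$ with Galois group smaller than $S_2 \wr S_n$ has order $H^{-1}\log H$. We give a short proof. Like theirs, it starts from Bhargava's theorem on general polynomials of degree $n$. The rest is elementary: one divisibility condition replaces the analysis of maximal subgroups, and we bound the number of its solutions by counting roots of congruences in one variable. We also settle the case of monic quartics, which they leave open.
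\end{abstract}

\maketitle

\section{Introduction}

Almost all monic integer polynomials of degree $n$ with coefficients in $[-H,H]$ have Galois group $S_n$. Van der Waerden \cite{vdW} predicted in 1936 that, for $n \geq 3$, the number $E_n(H)$ of exceptions satisfies
\begin{equation}\label{eq:vdW}
E_n(H) \asymp H^{n-1}.
\end{equation}
After work of many authors, among them Gallagher \cite{Gallagher} and Chow and Dietmann \cite{CD}, this was proved by Bhargava \cite{Bhargava}.

Our subject is the corresponding problem for \emph{reciprocal} polynomials, those $f \in \ZZ[x]$ of degree $2n$ with $f(x) = x^{2n} f(1/x)$. If such an $f$ is separable, its Galois group $G_f$ permutes the $n$ pairs of roots $\{\alpha, 1/\alpha\}$, so it lies in $S_2 \wr S_n$, a group of order $2^n n!$. Davis, Duke, and Sun \cite{DDS} showed that $G_f$ is this whole group for all but $O(H^{n-1/2}\log H)$ monic $f$ of height at most $H$. Anderson, Bertelli, and O'Dorney \cite{ABO} found the true order of magnitude. We give a new proof of their two main theorems, and extend the first from $n \geq 3$ to $n \geq 2$.

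\begin{theorem}\label{thm:main}
Fix $n \geq 2$. The number $\E_n^\monic(H)$ of monic separable reciprocal $f \in \ZZ[x]$ of degree $2n$, with coefficients in $[-H,H]$ and $G_f \neq S_2 \wr S_n$, satisfies
\[
\E_n^\monic(H) \asymp H^{n-1}\log H.
\]
\end{theorem}

\begin{theorem}\label{thm:nonmonic}
Fix $n \geq 1$. If $f$ is not required to be monic, the corresponding number $\E_n(H)$ satisfies
\[
\E_n(H) \asymp H^{n}\log H.
\]
\end{theorem}

\begin{rem}
Throughout, $H$ is large in terms of $n$, and the constants implied by $O$, $\ll$, $\gg$, and $\asymp$ depend only on $n$ and on any subscript shown. We write $\omega(m)$ for the number of distinct primes dividing a nonzero integer $m$, and $\sqf(m)$ for the product of the primes that divide $m$ to an odd power.
\end{rem}

The proof in \cite{ABO} writes $f(x) = x^n g(x+1/x)$ and uses Bhargava's theorem to reduce to the case that $g$ has Galois group $S_n$. Three maximal subgroups $G_1$, $G_2$, $G_3$ of $S_2 \wr S_n$ then remain, and each is treated by its own method. For $G_2$, the whole of Bhargava's argument is reworked, with Fourier analysis on sublattices, counts of number fields, a double discriminant, and further arguments in low degree. For $G_3$, heights and units in quadratic fields are used. The sequels \cite{AO, OD} on twisted reciprocal polynomials follow the same plan.

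We keep the first reduction. Some such input is unavoidable, since Theorem \ref{thm:main} implies the upper bound in \eqref{eq:vdW} up to a factor $\log H$. The remainder of the upper bound comes from two observations:
\begin{itemize}
\item If $g$ has Galois group $S_n$ but $G_f \neq S_2 \wr S_n$, then
\begin{equation}\label{eq:div}
\sqf\bigl(g(2)g(-2)\bigr) \mid \disc g.
\end{equation}
This holds whatever $G_f$ may be, so no subgroups need to be classified.
\item Once $g(2)$ and $g(-2)$ are fixed, \eqref{eq:div} is a congruence to a \emph{known} modulus, and its solutions can be counted along lines. Small moduli give little saving, but they arise from few pairs $\bigl(g(2), g(-2)\bigr)$.
\end{itemize}
The monic and non-monic settings are handled together, and the deepest analytic fact in the count is Mertens' estimate for $\sum 1/p$.

\begin{rem}
Our references to \cite{ABO} follow its revised arXiv version. The monic case $n = 2$ was included in some earlier statements, such as \cite[Theorem 1.2]{AO}, but is recorded as open in \cite[Remark 1.6]{ABO}. In the other direction, the method of \cite{ABO} yields sharper bounds for the individual groups $G_2$ and $G_3$, as needed for the asymptotic formula of \cite{OD}. We neither use nor recover those bounds.
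\end{rem}

Section \ref{sec:recip} restates the problem in terms of $g$, and Section \ref{sec:criterion} proves \eqref{eq:div}. The lower bound is in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}; these complete the proof in the full range of \cite{ABO}. Appendix \ref{app:quartic} is needed only for the additional case of monic quartics.

\subsection{Attribution}
The lower bound follows \cite[\S4]{ABO}, and Lemma \ref{lem:pairs} is \cite[Lemma A.1]{ABO}; both are proved here in full. Lemma \ref{lem:criterion} adapts a valuation argument that is standard for iterated quadratic polynomials; see Stoll \cite{Stoll} and Jones \cite{Jones}. Determining one coefficient from a congruence on the discriminant, after removing the small primes from the modulus, is an idea from Case III of \cite{Bhargava}, also used in \cite[\S5.5]{ABO}. The separation of small from large primes in divisor sums goes back at least to Erd\H{o}s \cite{Erdos}.

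\section{Reciprocal polynomials}\label{sec:recip}

The height $\Ht P$ of an integer polynomial $P$ is the largest absolute value of a coefficient. The formula
\[
f(x) = x^n g(x + 1/x), \qquad g(u) = b_n u^n + \cdots + b_1 u + b_0,
\]
gives a bijection between reciprocal $f \in \ZZ[x]$ of degree $2n$ and arbitrary $g \in \ZZ[u]$ of degree $n$. It acts on coefficients by a unitriangular integer matrix, so $\Ht f \asymp \Ht g$, and it preserves the leading coefficient. We may therefore count $g$ in place of $f$.

Let $N$ be the number of free coefficients:
\[
N = n \ \text{ in the monic setting}, \qquad N = n+1 \ \text{ in the non-monic setting}.
\]
Let $V(H)$ be the set of $g \in \ZZ[u]$ of degree $n$ and height at most $H$, required to be monic in the monic setting. Both theorems assert that, for $N \geq 2$, the number of exceptions has order $H^{N-1}\log H$.

Let $\beta_1, \ldots, \beta_n$ be the roots of $g$, let $\widetilde K_g$ be its splitting field, and let $G_g$ be its Galois group. Put $\theta_i = \beta_i^2 - 4$. Then
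\begin{equation}\label{eq:norm}
f(x) = b_n \prod_{i=1}^n (x^2 - \beta_i x + 1), \qquad g(2)g(-2) = b_n^2\, \theta_1 \cdots \theta_n.
\end{equation}
Thus $f$ is separable exactly when $g(2)g(-2)\disc g \neq 0$, where $\disc g = 1$ if $n = 1$. The splitting field of $f$ is $\widetilde K_f = \widetilde K_g(\sqrt{\theta_1}, \ldots, \sqrt{\theta_n})$.

\begin{defn}
We call $g$ \emph{deficient} if $f$ is separable and $\prod_{i \in I}\theta_i$ is a square in $\widetilde K_g$ for some nonempty $I \subseteq \{1, \ldots, n\}$.
\end{defn}

Suppose that $f$ is separable. By Kummer theory, $[\widetilde K_f : \widetilde K_g] \leq 2^n$, with strict inequality exactly when $g$ is deficient. Comparing orders, we get
\begin{equation}\label{eq:dichotomy}
G_f \neq S_2 \wr S_n \iff G_g \neq S_n \ \text{ or } \ g \text{ is deficient}.
\end{equation}
For the first alternative we quote Bhargava's theorem.

\begin{theorem}[Bhargava \cite{Bhargava}]\label{thm:Bhargava}
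For $n \geq 3$, the number of $g \in V(H)$ with $G_g \neq S_n$ is $O(H^{N-1})$.
\end{theorem}

The monic statement is \cite[Theorem 1]{Bhargava}. The non-monic statement, needed only for Theorem \ref{thm:nonmonic}, is given in \cite[\S1]{Bhargava} as following by the same method. Both are also taken as input in \cite[\S\S2--3]{ABO}.

In every degree we have
\begin{equation}\label{eq:nonSn}
\#\{g \in V(H) : G_g \neq S_n\} \ll H^{N-1}\log H.
\end{equation}
Indeed, the set is empty for $n = 1$. For $n = 2$, its members are products $g_1 g_2$ of linear integer polynomials, monic in the monic setting. The number $\Ht g_1 \cdot \Ht g_2$ is the Mahler measure of $g$, so it is $O(H)$. There are $O(m^{N-2})$ choices of $g_1$ of height $m$, and then $O\bigl((H/m)^{N-1}\bigr)$ choices of $g_2$. Summing over $m \ll H$ gives \eqref{eq:nonSn}.

It remains to count deficient polynomials, and in the upper bound we may assume that they are irreducible over $\QQ$.

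\section{A divisibility criterion}\label{sec:criterion}

\begin{lemma}\label{lem:criterion}
If $g$ is irreducible over $\QQ$ and deficient, then $\sqf\bigl(g(2)g(-2)\bigr)$ divides $\disc g$.
\end{lemma}

\begin{proof}
Suppose that some prime $p \nmid \disc g$ divides $g(2)g(-2)$ to an odd power. Then $p$ is unramified in $\widetilde K_g$. (This is trivial for $n = 1$. For $n \geq 2$, the reduction of $g$, viewed as a binary form, has $n$ distinct roots in $\PP^1(\overline{\FF}_p)$, and these lift to an unramified extension of $\QQ_p$ by Hensel's lemma.) So the $p$-adic valuation extends to a valuation $v \colon \widetilde K_g^\times \to \ZZ$. Let $\OO$ be its valuation ring. By Gauss's lemma,
\[
g = g_1 \cdots g_n, \qquad g_i(u) = \lambda_i u - \mu_i \in \OO[u], \qquad \beta_i = \mu_i/\lambda_i.
\]
Since $\disc g = \prod_{i<j}(\lambda_i\mu_j - \lambda_j\mu_i)^2$ is a unit of $\OO$, so is
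\[
\lambda_i\mu_j - \lambda_j\mu_i = \lambda_j g_i(c) - \lambda_i g_j(c) \qquad (i \neq j,\ c = \pm 2).
\]
Hence at most one of the factors $g_i(2)$ of $g(2)$ is a nonunit, and likewise for $g(-2)$. Exactly one of $g(2)$ and $g(-2)$ has odd valuation, so exactly one of the $2n$ numbers $g_i(\pm 2)$ has odd valuation. As $g_i(2)g_i(-2) = \lambda_i^2\theta_i$, it follows that $v(\theta_i)$ is odd for exactly one $i$, say $i = 1$.

On the other hand, some nonempty product $\prod_{i \in I}\theta_i$ is a square in $\widetilde K_g$. Since $G_g$ is transitive, we may conjugate it so that $1 \in I$. This square then has odd valuation, a contradiction.
\end{proof}

\section{Counting deficient polynomials: the lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For $N \geq 2$, there are $\gg H^{N-1}\log H$ deficient $g \in V(H)$.
\end{theorem}

\begin{proof}
Let $k, r, s$ be positive integers with $\gcd(r,s) = 1$ and $kr^2, ks^2 \leq H/10$. Since coprime pairs have positive density, the number of such triples is $\gg \sum_{k \leq H/10} H/k \gg H \log H$. Let $h \in \ZZ[u]$ have degree $n-2$ and height at most $H/10$, and be monic in the monic setting; if $n = 1$, take $h = 0$. There are $\gg H^{N-2}$ choices of $h$. The polynomial
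\[
g(u) = (u^2-4)h(u) + kr^2(u+2) - ks^2(u-2)
\]
has height at most $H$, with $g(2) = 4kr^2$ and $g(-2) = 4ks^2$. Different choices of $(k,r,s,h)$ give different $g$.

We discard those $g$ with $b_n \disc g = 0$. They are zeros of a nonzero polynomial in the $N$ free coefficients, so there are $O(H^{N-1})$ of them. For the others, $f$ is separable and $\theta_1\cdots\theta_n = (4krs/b_n)^2$ by \eqref{eq:norm}, so $g$ is deficient.
\end{proof}

\section{Counting deficient polynomials: the upper bound}\label{sec:upper}

By Lemma \ref{lem:criterion}, the upper bound for $N \geq 3$ reduces to the following statement, which involves no Galois theory.

\begin{theorem}\label{thm:upper}
For $N \geq 3$, the number of $g \in V(H)$ such that $g(2)g(-2) \neq 0$ and $\sqf\bigl(g(2)g(-2)\bigr) \mid \disc g$ is $O(H^{N-1}\log H)$.
\end{theorem}

\subsection{Three elementary estimates}
Put $\kappa = 2n-2$.

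\begin{lemma}\label{lem:fiber}
Let $N \geq 3$. Uniformly in $y, z \in \ZZ$ and squarefree $q \geq 1$,
\[
\#\{g \in V(H) : g(2) = y,\ g(-2) = z,\ q \mid \disc g\} \ll \kappa^{\omega(q)} H^{N-3}\Bigl(\frac{H}{q} + 1\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Delta \in \ZZ[b_0, \ldots, b_n]$ be the discriminant of a binary form of degree $n$. It is homogeneous of degree $\kappa$, and $\Delta(g) = \disc g$ when $\deg g = n$. Set
\[
\ell(u) = (u^2-4)\prod_{3 \leq j \leq N-1}(u-j),
\]
a monic polynomial of degree $N-1$. As a binary form of degree $n$, it has $n$ distinct roots in $\PP^1$, one of which is $\infty$ in the monic setting. So $\Delta(\ell) \neq 0$.

Write each $g$ to be counted as $g_0 + t\ell$, where $t = b_{N-1} \in [-H,H]$. Then $g_0$ has height $O(H)$ and no $u^{N-1}$ term, and it is monic of degree $n$ in the monic setting. The equations $g_0(2) = y$ and $g_0(-2) = z$ determine its constant and linear coefficients from the $N-3$ coefficients of $u^j$ with $2 \leq j \leq N-2$. Hence there are $O(H^{N-3})$ possibilities for $g_0$.

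Fix $g_0$. By homogeneity, $\Delta(g_0 + t\ell) \in \ZZ[t]$ has degree $\kappa$ and leading coefficient $\Delta(\ell)$. It therefore has at most $\kappa$ roots modulo each prime not dividing $\Delta(\ell)$, and so at most $|\Delta(\ell)|\,\kappa^{\omega(q)}$ roots modulo $q$. Each root accounts for at most $2H/q + 1$ values of $t$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Uniformly in $X \geq 2$ and squarefree $d \geq 1$, the number of pairs of nonzero integers $y, z \in [-X,X]$ with $\sqf(yz) = d$ is $O\bigl(2^{\omega(d)} d^{-1/2} X \log X\bigr)$.
\end{lemma}

\begin{proof}
With $k = \gcd(y,z)$, we can write $|y| = k d_1 r^2$ and $|z| = k d_2 s^2$ in positive integers, where $d_1 d_2 = d$. Given $k$, $d_1$, and $d_2$, the number of pairs $(r,s)$ is at most $\sqrt{X/(kd_1)}\sqrt{X/(kd_2)} = X/(k\sqrt d)$. Now sum over $k \leq X$ and the $2^{\omega(d)}$ factorizations of $d$.
\end{proof}

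Let $\omega_T(m)$ be the number of distinct primes $p > T$ dividing $m$. In particular, $\omega_{3/2} = \omega$.

\begin{lemma}\label{lem:mertens}
For $c \geq 1$ and $3/2 \leq T \leq X$,
\[
\sum_{1 \leq m \leq X} c^{\omega_T(m)} \ll_c X\Bigl(\frac{\log X}{\log T}\Bigr)^{c}.
\]
\end{lemma}

\begin{proof}
Group the $m$ according to the product $e$ of their distinct prime factors exceeding $T$. Each $e$ arises at most $X/e$ times, so the sum is at most
\[
X\prod_{T < p \leq X}\Bigl(1 + \frac{c}{p}\Bigr) \leq X \exp\Bigl(c\sum_{T < p \leq X}\frac1p\Bigr).
\]
By Mertens' estimate, the last sum is $\log(\log X/\log T) + O(1)$.
\end{proof}

We now prove Theorem \ref{thm:upper}. For each $g$ that it counts, put
\[
y = g(2), \qquad z = g(-2), \qquad d = \sqf(yz).
\]
Then $0 < |y|, |z| \leq X$, where $X = 2^{n+1}H$. For a given pair $(y,z)$, we can bound the number of $g$ by Lemma \ref{lem:fiber}, taking for $q$ any divisor of $d$.

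\subsection{Case I: \texorpdfstring{$d \leq H^{3/2}$}{small d}}
Take $q = d$. Since $H/d + 1 \leq 2Hd^{-2/3}$, each pair $(y,z)$ gives $O\bigl(\kappa^{\omega(d)} d^{-2/3} H^{N-2}\bigr)$ polynomials. By Lemma \ref{lem:pairs}, the total is
\[
\ll H^{N-1}\log H \sum_{d \text{ squarefree}} \frac{(2\kappa)^{\omega(d)}}{d^{7/6}} \ll H^{N-1}\log H,
\]
the sum being the convergent product $\prod_p (1 + 2\kappa p^{-7/6})$.

\subsection{Case II: \texorpdfstring{$d > H^{3/2}$}{large d}}
Here any divisor $q > H$ of $d$ gives the bound $O\bigl(\kappa^{\omega(q)}H^{N-3}\bigr)$, so we look for one with few prime factors. Put
\[
L = 6\kappa\log\log H, \qquad T = H^{1/(2L)},
\]
and note that $3/2 \leq T \leq X$ for large $H$.

If $\omega(d) \leq L$, the primes $p \leq T$ dividing $d$ have product at most $T^L = H^{1/2}$. We take $q$ to be the product of the other primes dividing $d$. Then $q > H$ and
\[
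\kappa^{\omega(q)} \leq \kappa^{\omega_T(y)}\kappa^{\omega_T(z)}.
\]
If $\omega(d) > L$, we take $q = d$. Then $q > H$ and
\[
\kappa^{\omega(q)} \leq 2^{-L}(2\kappa)^{\omega(d)} \leq 2^{-L}(2\kappa)^{\omega(y)}(2\kappa)^{\omega(z)}.
\]
We sum both bounds over all $0 < |y|, |z| \leq X$, using Lemma \ref{lem:mertens}. Since $\log X/\log T \ll L$ and $2^L \geq (\log H)^{4\kappa}$, the number of $g$ in this case is
\[
\ll H^{N-3} X^2\bigl(L^{2\kappa} + 2^{-L}(\log H)^{4\kappa}\bigr) \ll H^{N-1}(\log\log H)^{2\kappa}.
\]
This is $O(H^{N-1}\log H)$, and Theorem \ref{thm:upper} is proved. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:nonmonic}}
The lower bounds follow from \eqref{eq:dichotomy} and Theorem \ref{thm:lower}. For the upper bounds, by \eqref{eq:dichotomy} and \eqref{eq:nonSn}, we need to show that $V(H)$ contains $O(H^{N-1}\log H)$ irreducible deficient polynomials.

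For $N \geq 3$, this follows from Lemma \ref{lem:criterion} and Theorem \ref{thm:upper}. In the non-monic case $n = 1$, a deficient $g$ is determined by the pair $\bigl(g(2), g(-2)\bigr)$, whose product is a nonzero square by \eqref{eq:norm}, so Lemma \ref{lem:pairs} with $d = 1$ gives the bound. This covers every case treated in \cite{ABO}. The monic case $n = 2$ is Theorem \ref{thm:quartic} below. \qed

\appendix
\section{The monic quartic case}\label{app:quartic}

A monic quadratic $g$ is determined by $g(2)$ and $g(-2)$, so there is no line along which to count. We use instead an explicit form of the classical fact that $\QQ(\sqrt d)$ lies in a cyclic quartic field only if $d$ is a sum of two squares.

\begin{theorem}\label{thm:quartic}
There are $O(H\log H)$ irreducible deficient polynomials $g(u) = u^2 + au + b$ with $|a|, |b| \leq H$.
\end{theorem}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may assume that $a \geq 0$. Let $D = a^2 - 4b$. One of $\theta_1$, $\theta_2$, $\theta_1\theta_2$ is a square in $\QQ(\sqrt D)$. Since $\theta_1$ and $\theta_2$ are conjugate, $\theta_1\theta_2 = g(2)g(-2)$ is a square there in every case. So either $g(2)g(-2)$ or $g(2)g(-2)D$ is a rational square. The first possibility gives $O(H\log H)$ polynomials, by Lemma \ref{lem:pairs} with $d = 1$.

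In the second, write $g(2)g(-2) = dv^2$ and $D = dw^2$, with $d \in \ZZ$ squarefree and $v, w$ positive integers. Since $g(2)g(-2) = (b+4)^2 - 4a^2$, we have
\[
(b-4)^2 = g(2)g(-2) + 4D = d(v^2 + 4w^2).
\]
Thus $d$ is a positive divisor of the nonzero integer $b-4$, and so
\[
1 \leq d \leq H+4, \qquad a^2 = dw^2 + 4b \equiv 16 \pmod d.
\]
A prime congruent to $3$ modulo $4$ divides $v^2 + 4w^2$ to an even power, so it does not divide $d$. Hence, given $d$, the coefficient $a$ lies in one of at most $2^{\omega(d)} \leq r_2(d)$ classes modulo $d$, where $r_2(d)$ is the number of representations of $d$ as a sum of two squares.

The triple $(d,a,w)$ determines $g$. From $|dw^2 - a^2| \leq 4H$ we obtain
\[
|w\sqrt d - a| \leq \min\{2\sqrt H,\ 4H/a\},
\]
the second entry being omitted if $a = 0$. So, given $d$ and $a$, there are $O\bigl(1 + d^{-1/2}\min\{\sqrt H, H/a\}\bigr)$ values of $w$. List the members of a class modulo $d$ in $[0,H]$ as $a_0 < a_1 < \cdots$, so that $a_j \geq jd$. The number of pairs $(a,w)$ with $a$ in this class is
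\[
\ll 1 + \sqrt{\frac Hd} + \sum_{1 \leq j \leq H/d}\Bigl(1 + \frac{H}{jd^{3/2}}\Bigr) \ll \frac Hd + \frac{H\log H}{d^{3/2}},
\]
because $d \ll H$. Finally, $\sum_{d \leq Y} r_2(d) \ll Y$ for $Y \geq 1$, so partial summation bounds the number of $g$ by a constant times
\[
\sum_{d \leq H+4} r_2(d)\Bigl(\frac Hd + \frac{H\log H}{d^{3/2}}\Bigr) \ll H\log H. \qedhere
\]
\end{proof}

\end{document}
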